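\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}(\Omega)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Eigenvalue asymptotics for harmonic Toeplitz operators]
{A Variational Proof of the Eigenvalue Asymptotics\\
for Harmonic Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruneau and Raikov on the eigenvalue
asymptotics, with sharp remainder, of a harmonic Toeplitz operator $T_V$ whose
symbol vanishes to order $\gamma>0$ at the boundary of a smooth bounded domain
in $\R^d$, $d\geq2$. First, taking $V^{1/\gamma}$ as a coordinate and
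integrating by parts in this one variable, we compare the spectrum of $T_V$
with that of a Laplace--Beltrami operator on the boundary. The comparison uses
neither pseudo-differential operators nor Sobolev spaces. Next, we read off
the theorem from the classical Weyl law on a closed manifold. Finally, we show
that compactly supported perturbations of $V$ preserve the sharp remainder in
every dimension, including $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^d$, $d\geq2$, with $C^\infty$ boundary.
Write $\HH$ for the Hilbert space of square-integrable harmonic functions on
$\Omega$, and $P$ for the orthogonal projection of $L^2(\Omega)$ onto it. A
bounded real function $V$ defines the \emph{harmonic Toeplitz operator}
$T_V:=PV$ in $\HH$, whose quadratic form is $\int_\Omega V|u|^2dx$. For symbols
which vanish like a power of the distance to $\partial\Omega$, V.~Bruneau and
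G.~Raikov \cite[Theorem 3.1]{br} found the eigenvalue asymptotics of $T_V$ with
a sharp remainder. Their proof turns $T_V$ into a pseudo-differential operator
on $\partial\Omega$, and rests on the Boutet de Monvel calculus. The purpose of
this note is to replace that reduction by an elementary estimate of the
quadratic form.

First, in Section \ref{s2} we list the classical facts which we quote, and
prove two simple lemmas. Next, in Subsection \ref{s31} we state the
Bruneau--Raikov theorem (Theorem \ref{t1}), together with a comparison between
$T_V$ and the Laplace--Beltrami operator of a conformal metric on
$\partial\Omega$ (Theorem \ref{t2}). Both are proved in Subsection \ref{s32}.
The point is that, in the coordinate $t=V^{1/\gamma}$, the tangential Fourier
coefficients of a harmonic function satisfy first-order ordinary differential
equations, up to errors bounded by the function itself (Proposition
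\ref{p1}). Finally, Subsection \ref{s33} treats perturbed symbols.

\section{Auxiliary results}\label{s2}

\subsection{Notations}

Put $r(x):={\rm dist}(x,\partial\Omega)$. As in \cite{br}, we consider symbols
\begin{equation}\label{V}
V=\tau^\gamma a,\qquad \gamma>0,
\end{equation}
where $a,\tau\in C^\infty(\overline\Omega)$, the function $a$ is positive on
$\overline\Omega$, and $\tau$ is positive on $\Omega$ and equals $r$ near
$\partial\Omega$. The restriction of $a$ to $\partial\Omega$ is denoted by
$a_0$. The function
$$
\rho:=V^{1/\gamma}=\tau a^{1/\gamma}
$$
is smooth on $\overline\Omega$, and $\rho/r$ lies between two positive
constants. For $\alpha\geq0$, $u\in\HH$, and $E>0$, set
$$
I_\alpha=I_\alpha[u]:=\int_\Omega\rho^\alpha|u|^2dx,\qquad
\sigma_\alpha(E):=\Gamma(\alpha+1)(2E)^{-\alpha}.
$$
Thus $I_\gamma/I_0$ is the Rayleigh quotient of $T_V$, while $\sigma_\alpha(E)$
is the mean of $t^\alpha$ with respect to the density $2Ee^{-2Et}$ on
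$(0,\infty)$.

For a bounded self-adjoint operator $T$, let $n_+(\lambda;T)$ be the rank of its
spectral projection for the interval $(\lambda,\infty)$. The volume of the unit
ball of $\R^n$ is $\omega_n$. The letter $C$ stands for positive constants which
may depend on $\Omega$, $V$, and $\alpha$, but never on $u$, on $E$, or on a
summation index.

\subsection{Some known results}

We quote the following four facts.

\smallskip\noindent
(A) \emph{Mini-max principle.} The number $n_+(\lambda;T)$ is the supremum of
the dimensions of the subspaces whose non-zero elements satisfy
$\langle Tu,u\rangle>\lambda\|u\|^2$. In particular, it does not exceed the
codimension of any subspace on which $\langle Tu,u\rangle\leq\lambda\|u\|^2$.

\smallskip\noindent
(B) \emph{Dirichlet problem} \cite[Section 2.8]{gt}. Every continuous function
on $\partial\Omega$ has a unique extension which is continuous on
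$\overline\Omega$ and harmonic in $\Omega$.

\smallskip\noindent
(C) \emph{Interior estimates} \cite[Section 2.2, Theorem 7]{ev}. If $u$ is
harmonic in $\Omega$ and $\beta$ is a multi-index, then
\begin{equation}\label{int}
r(x)^{2|\beta|}|D^\beta u(x)|^2\leq
C_\beta\,r(x)^{-d}\int_{|z-x|<r(x)/2}|u(z)|^2dz,\qquad x\in\Omega.
\end{equation}

\smallskip\noindent
(D) \emph{Weyl law} (Levitan, Avakumovi\'c; see \cite{av,ho}). Let $(M,h)$ be a
smooth compact Riemannian manifold of dimension $n\geq1$, without boundary.
The number of eigenvalues of the Laplace--Beltrami operator $-\Delta_h\geq0$
which do not exceed $E^2$ is
$$
(2\pi)^{-n}\omega_n\,{\rm vol}_h(M)\,E^n+O(E^{n-1}),\qquad E\to\infty.
$$

\subsection{Two lemmas}

The first lemma says that finitely many linear conditions push a harmonic
function towards the boundary.

\begin{lemma}\label{l1}
Let $\alpha\geq0$, $\eps>0$, $\ell\in{\mathbb Z}_+$, and let $K\subset\Omega$
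be compact. On a suitable subspace of finite codimension in $\HH$ we have
$$
\max_{|\beta|\leq\ell}\,\sup_K|D^\beta u|^2\leq\eps I_\alpha,
\qquad I_{\alpha+1}\leq\eps I_\alpha.
$$
\end{lemma}

\begin{proof}
By \eqref{int}, the derivatives of $u$ of order at most $\ell+1$ are
$O(I_\alpha^{1/2})$ on a fixed neighbourhood of $K$. Hence the first inequality
holds if those of order at most $\ell$ vanish on a sufficiently fine finite net
in $K$. The second follows from the first, applied to
$K'=\{\rho\geq\eps/2\}$ with a smaller constant in place of $\eps$, because
$I_{\alpha+1}\leq\frac\eps2I_\alpha+C\sup_{K'}|u|^2$.
\end{proof}

If $p(t)=e^{-2\mu t}$, then $\int_0^\infty(t^\alpha-\sigma_\alpha(E))p\,dt$ has
the sign of $E-\mu$. The second lemma extends this remark to approximate
solutions of $p'+2\mu p=0$, and shows that an unwanted sign can be removed by
making $p$ vanish at one point.

\begin{lemma}\label{l2}
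Let $\alpha,\mu,E>0$ and $\sigma=\sigma_\alpha(E)$. Let $p\geq0$ be absolutely
continuous on $[0,\infty)$ and vanish for large $t$. Put $q:=p'+2\mu p$. The
following estimates hold with $C$ depending only on $\alpha$.

\noindent{\rm(i)} If $\mu\leq E$ or $p(0)=0$, then
$$
\int_0^\infty(t^\alpha-\sigma)p\,dt\geq
-\frac CE\int_0^\infty(t^\alpha+\sigma)|q|\,dt.
$$
{\rm(ii)} If $\mu>E$ or $p(1/\mu)=0$, then
$$
\int_0^\infty(t^\alpha-\sigma)p\,dt\leq
C\int_0^\infty(t^{\alpha+1}+E^{-\alpha-1})|q|\,dt.
$$
\end{lemma}

\begin{proof}
The function
$$
\psi(t):=\int_0^\infty\big((t+s)^\alpha-s^\alpha\big)e^{-2Es}ds
$$
satisfies $\psi(0)=0$ and $2E\psi-\psi'=t^\alpha-\sigma$. An integration by
parts therefore gives
\begin{equation}\label{id}
\int_0^\infty(t^\alpha-\sigma)p\,dt
=2(E-\mu)\int_0^\infty\psi p\,dt+\int_0^\infty\psi q\,dt.
\end{equation}
Since $(t+s)^\alpha\leq2^\alpha(t^\alpha+s^\alpha)$, we have
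$$
0\leq\psi(t)\leq2^{\alpha-1}E^{-1}(t^\alpha+\sigma)
\leq C(t^{\alpha+1}+E^{-\alpha-1}).
$$
Thus \eqref{id} proves (i) for $\mu\leq E$, and (ii) for $\mu>E$.

If $\mu>E$ and $p(0)=0$, then
$2E\int_0^\infty p\,dt\leq2\mu\int_0^\infty p\,dt=\int_0^\infty q\,dt$, which
gives (i).

If $p(1/\mu)=0$, then $p(t)=\int_{1/\mu}^te^{2\mu(s-t)}q(s)\,ds$. Consequently,
$\int_0^\infty t^\alpha p\,dt\leq\int_0^\infty k(s)|q(s)|\,ds$, where
\begin{align*}
k(s)&=\int_0^st^\alpha e^{2\mu(s-t)}dt\leq e^2s^{\alpha+1},&&s<1/\mu,\\
k(s)&=\int_s^\infty t^\alpha e^{2\mu(s-t)}dt
\leq\int_s^\infty t^\alpha e^{2(1-t/s)}dt=Cs^{\alpha+1},&&s>1/\mu.
\end{align*}
This gives (ii).
\end{proof}

\section{Spectral asymptotics of $T_V$ by comparison with a boundary Laplacian}
\label{s3}

\subsection{Statement of the main results}\label{s31}

Let $g$ be the metric and $dS$ the measure which $\partial\Omega$ inherits from
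$\R^d$.

\begin{theorem}[{\cite[Theorem 3.1]{br}}]\label{t1}
For every symbol $V$ of the form \eqref{V},
\begin{equation}\label{main}
n_+(\lambda;T_V)={\mathcal C}\,\lambda^{-\frac{d-1}\gamma}
\left(1+O(\lambda^{\frac1\gamma})\right),\qquad\lambda\downarrow0,
\end{equation}
with
$$
{\mathcal C}:=\omega_{d-1}
\left(\frac{\Gamma(\gamma+1)^{1/\gamma}}{4\pi}\right)^{d-1}
\int_{\partial\Omega}a_0^{\frac{d-1}\gamma}dS.
$$
\end{theorem}

Put $b:=a_0^{1/\gamma}$, and equip $\partial\Omega$ with the metric $h:=b^2g$
and the measure $dS_h=b^{d-1}dS$. Choose a real orthonormal basis
$\{\varphi_j\}_{j\geq1}$ of $L^2(\partial\Omega;dS_h)$ such that
$$
(1-\Delta_h)\varphi_j=\mu_j^2\varphi_j,\qquad\mu_j\geq1,
$$
and set $N(E):=\#\{j\,|\,\mu_j\leq E\}$.

\begin{theorem}\label{t2}
For every symbol $V$ of the form \eqref{V} there is a constant $C$ such that,
for all sufficiently large $E$,
\begin{equation}\label{comp}
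N(E-C)\leq n_+(\sigma_\gamma(E);T_V)\leq N(E+C)+C.
\end{equation}
\end{theorem}

\emph{Remark}: The proof of Theorem \ref{t2} uses only (A)--(C). The Weyl law
(D) enters afterwards, to evaluate $N(E)$. It cannot be dispensed with, since
by \eqref{comp} relation \eqref{main} is equivalent to (D) for
$(\partial\Omega,h)$. If $d=2$, then $\partial\Omega$ is a finite union of
circles, and (D) is immediate from their explicit spectra.

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}\label{s32}

For $x$ near $\partial\Omega$, let $y$ be the closest boundary point, and let
$t:=\rho(x)$. Since $\partial\rho/\partial r=b>0$ at $r=0$, for small
$\delta>0$ the map $x\mapsto(t,y)$ is a diffeomorphism of the collar
$U:=\{x\in\overline\Omega\,|\,\rho(x)\leq3\delta\}$ onto
$[0,3\delta]\times\partial\Omega$. At the points of $\partial\Omega$ we have
$dt=b\,dr$, so the Euclidean metric there is $dr^2+g=b^{-2}(dt^2+h)$. Hence the
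operators
$$
L:=\partial_t^2+\Delta_h-1\qquad\text{and}\qquad b(y)^{-2}\Delta,
$$
whose coefficients are smooth on $U$, have the same second-order part on
$\partial\Omega$. The second-order coefficients of $L-b^{-2}\Delta$ are
therefore $O(\rho)$.

Write $dx=w^2\,dt\,dS_h$ with $0<w\in C^\infty(U)$. Fix a smooth function
$\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\delta]$ and to $0$ on
$[2\delta,\infty)$. Given $u\in\HH$, put $v:=\chi(t)wu$, extend it by zero to
$(0,\infty)\times\partial\Omega$, and set
$$
v_j(t):=\int_{\partial\Omega}v(t,\cdot)\varphi_j\,dS_h,\qquad
p_j:=|v_j|^2,\qquad q_j:=p_j'+2\mu_jp_j.
$$
These functions are smooth for $t>0$ and vanish for $t\geq2\delta$. By the
Parseval identity,
\begin{equation}\label{par}
\sum_j\int_0^\infty t^\alpha p_j\,dt
=\int_\Omega\chi(\rho)^2\rho^\alpha|u|^2dx\leq I_\alpha,\qquad\alpha\geq0.
\end{equation}

\begin{proposition}\label{p1}
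For every $\alpha\geq0$ and $u\in\HH$,
\begin{equation}\label{key}
\sum_j\int_0^\infty t^\alpha|q_j|\,dt\leq CI_\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Delta u=0$, we have $Lv=\chi w(L-b^{-2}\Delta)u+[L,\chi w]u$, and the
commutator is of first order. Thus
$|Lv|\leq C(\rho|\nabla^2u|+|\nabla u|+|u|)$, and \eqref{int} yields
$$
\rho(x)^2|Lv(x)|^2\leq C\,r(x)^{-d}\int_{|z-x|<r(x)/2}|u(z)|^2dz.
$$
Multiply by $\rho(x)^\alpha$ and integrate over $U$. In the resulting double
integral $r(x)/2<r(z)<3r(x)/2$ and $|z-x|<r(z)$, so, integrating in $x$ first,
we bound it by $CI_\alpha$. The Fourier coefficients of $Lv$ are
$F_j:=v_j''-\mu_j^2v_j$, and $w$ is bounded below. Therefore,
\begin{equation}\label{F}
\sum_j\int_0^\infty t^{\alpha+2}|F_j|^2dt\leq CI_\alpha.
\end{equation}

Put $f_j:=v_j'+\mu_jv_j$. Then $f_j'=\mu_jf_j+F_j$, whence
$-(|f_j|^2)'\leq2|F_j||f_j|$. Multiplying by $t^{\alpha+1}$ and integrating by
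parts over $(\eps,\infty)$, $\eps>0$, we get
$$
\eps^{\alpha+1}|f_j(\eps)|^2+(\alpha+1)\int_\eps^\infty t^\alpha|f_j|^2dt
\leq2\int_\eps^\infty t^{\alpha+1}|F_j||f_j|\,dt.
$$
Drop the first term, apply the Cauchy--Schwarz inequality, and let
$\eps\downarrow0$. This gives the Hardy-type inequality
\begin{equation}\label{hardy}
\int_0^\infty t^\alpha|f_j|^2dt\leq4\int_0^\infty t^{\alpha+2}|F_j|^2dt.
\end{equation}
Finally, $q_j=2\,{\rm Re}\,(f_j\overline{v_j})$, so $|q_j|\leq|f_j|^2+p_j$.
Now \eqref{key} follows from \eqref{par}, \eqref{F}, and \eqref{hardy}.
\end{proof}

Taking $\alpha=0$, we see that $p_j'=q_j-2\mu_jp_j$ is integrable. Hence $p_j$
extends to an absolutely continuous function on $[0,\infty)$, and Lemma
\ref{l2} applies to it with $\mu=\mu_j$.

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Lower bound.} Consider the harmonic functions $u\in C(\overline\Omega)$
for which $(wu)_{|\partial\Omega}$ is a linear combination of the $\varphi_j$
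with $\mu_j\leq E$. By (B), they form a subspace of $\HH$ of dimension $N(E)$.
For such $u$ we have $p_j(0)=0$ whenever $\mu_j>E$, so Lemma \ref{l2}\,(i)
applies to every $j$. Let $E$ be so large that
$\sigma:=\sigma_\gamma(E)\leq\delta^\gamma$. Then $\rho^\gamma\geq\sigma$
wherever $\chi(\rho)\neq1$, and \eqref{par}, \eqref{key} give
$$
I_\gamma-\sigma I_0\geq\sum_j\int_0^\infty(t^\gamma-\sigma)p_j\,dt
\geq-\frac CE\,(I_\gamma+\sigma I_0).
$$
Thus, on a subspace of dimension $N(E)$,
\begin{equation}\label{low}
I_\gamma\geq(1-CE^{-1})\,\sigma_\gamma(E)\,I_0.
\end{equation}

\emph{Upper bound.} Impose on $u\in\HH$ the $N(E)$ linear conditions
$$
v_j(1/\mu_j)=0\qquad\text{for }\mu_j\leq E.
$$
Now Lemma \ref{l2}\,(ii) applies to every $j$. Sum over $j$, and use
\eqref{par}, \eqref{key}, and $1-\chi(\rho)^2\leq\rho/\delta$. We obtain
\begin{equation}\label{step}
I_\alpha\leq\big(\sigma_\alpha(E)+C_1E^{-\alpha-1}\big)I_0+C_1I_{\alpha+1},
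\qquad\alpha\in\{\gamma,\gamma+1\},
\end{equation}
with $C_1$ independent of $u$ and $E$. By Lemma \ref{l1}, some $m$ further
linear conditions, independent of $E$, ensure that
$C_1I_{\gamma+2}\leq\frac12I_{\gamma+1}$. Then \eqref{step} with
$\alpha=\gamma+1$ gives $I_{\gamma+1}\leq CE^{-\gamma-1}I_0$ for $E\geq1$.
Insert this into \eqref{step} with $\alpha=\gamma$. We conclude that, on a
subspace of codimension at most $N(E)+m$,
\begin{equation}\label{up}
I_\gamma\leq(1+CE^{-1})\,\sigma_\gamma(E)\,I_0.
\end{equation}

For fixed $c$ we have
$\sigma_\gamma(E\pm c)/\sigma_\gamma(E)=1\mp\gamma cE^{-1}+O(E^{-2})$. Choose
$c$ so that $\gamma c$ exceeds the constants in \eqref{low} and \eqref{up}.
Then, by (A), for large $E$,
$$
n_+(\sigma_\gamma(E+c);T_V)\geq N(E),\qquad
n_+(\sigma_\gamma(E-c);T_V)\leq N(E)+m,
$$
and \eqref{comp} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
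By (D),
$$
N(E)=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\,E^{d-1}
\int_{\partial\Omega}a_0^{\frac{d-1}\gamma}dS+O(E^{d-2}),\qquad E\to\infty.
$$
Since $d\geq2$, \eqref{comp} shows that $n_+(\sigma_\gamma(E);T_V)$ obeys the
same formula. Taking $E=\frac12\Gamma(\gamma+1)^{1/\gamma}\lambda^{-1/\gamma}$,
so that $\sigma_\gamma(E)=\lambda$, we obtain \eqref{main}.
\end{proof}

\emph{Remarks}: (i) The proof in \cite{br}, the only earlier one known to us,
has four ingredients. The theory of the Dirichlet problem in Sobolev spaces of
negative order shows that $T_V$ is unitarily equivalent to
$(G^*G)^{-1/2}G^*VG\,(G^*G)^{-1/2}$, where $G$ is the Poisson operator. A result
of M.~Engli\v s \cite{en}, based on the calculus of \cite{bdm}, identifies
$G^*VG$ as a pseudo-differential operator and gives its principal symbol. The
theory of fractional powers of such operators produces an elliptic operator of
order one. To this operator one applies H\"ormander's theorem \cite{ho}. Our
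argument needs none of the first three ingredients, and of the fourth only the
older special case (D). It does not recover the pseudo-differential description
of $T_V$, which is of independent interest.

(ii) Theorem \ref{t2} is modelled on the fact that the Steklov eigenvalues stay
within a bounded distance of the square roots of the eigenvalues of the
boundary Laplacian. This was proved by integration by parts and the mini-max
principle in \cite{ps,cgh}, and the method goes back to a manuscript of
L.~H\"ormander; see \cite{gklp}, where the sharp Weyl law is transferred in the
same way as here. These works use the Rellich--Pohozaev identity. For the
weighted volume integrals $I_\alpha$, its role is taken by \eqref{id} and
\eqref{key}.

(iii) The passage from $v_j''-\mu_j^2v_j$ to $v_j'+\mu_jv_j$ is a scalar form of
the standard factorization of the Laplacian near a boundary
\cite[Chapter 12, Section C]{ta}, and \eqref{hardy} is obtained by the usual
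proof of Hardy's inequality. Differential inequalities in the normal variable
have been used to relate the interior decay of a harmonic function to its
boundary frequency in \cite{dr,wz}.

\subsection{An extension of Theorem \ref{t1}}\label{s33}

If $\Phi$ is a real distribution with compact support in $\Omega$, then the
quadratic form $(\Phi,|u|^2)$ is bounded on $\HH$ by \eqref{int}. Let $T_\Phi$
be the corresponding self-adjoint operator.

\begin{corollary}\label{c1}
Let $V$ be of the form \eqref{V}, let $\Phi$ be as above, and let $W$ be a real
measurable function with $|W|\leq c\rho^{\gamma+1}$ for some $c>0$. Then
\eqref{main} holds with $T_V$ replaced by $T:=T_{V+W}+T_\Phi$.
\end{corollary}

\begin{proof}
Put $\kappa:=c+2$. The symbols $V_\pm:=Ve^{\pm\kappa\rho}$ are of the form
\eqref{V} with the same $a_0$, and
$$
V_+\geq V+\kappa\rho^{\gamma+1},\qquad
V_-\leq V-\kappa\rho^{\gamma+1}+\kappa^2\rho^{\gamma+2}.
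$$
Since $\Phi$ has finite order, Lemma \ref{l1} provides a subspace of finite
codimension $m$ on which $|(\Phi,|u|^2)|\leq I_{\gamma+1}$ and
$\kappa^2I_{\gamma+2}\leq I_{\gamma+1}$. There the quadratic form of $T$ lies
between those of $T_{V_-}$ and $T_{V_+}$. By (A),
$$
n_+(\lambda;T_{V_-})-m\leq n_+(\lambda;T)\leq n_+(\lambda;T_{V_+})+m,
\qquad\lambda>0,
$$
and it remains to apply Theorem \ref{t1} to $V_\pm$.
\end{proof}

\emph{Remark}: For $W=0$ and $d\geq3$ this is \cite[Corollary 3.1]{br}. For
$d=2$ and $\Phi$ of arbitrary sign, the relative remainder obtained there is
$O(\lambda^{\eps/\gamma})$ with any $\eps<1$. Corollary \ref{c1} allows
$\eps=1$.

\end{document}
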